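\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Structure Theorem for Class A Spacetimes]
{A Short Proof of the Structure Theorem for Class A Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suhr characterized the compact vicious spacetimes with globally hyperbolic Abelian cover
in three ways: by their stable time cone, by closed $1$-forms with spacelike kernel, and by
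spatially closed time-periodic coverings. We give a short proof of his theorem. Besides basic
causality theory it needs only the Borsuk--Ulam theorem and a convolution in Euclidean space.
Structure cycles, ergodic theory and the stable norm are not used.
\end{abstract}

\maketitle

\section{Introduction}

Every compact spacetime contains closed timelike curves, so the usual causality conditions can
only be asked of its coverings. Following Suhr \cite{Su1}, a compact spacetime is of
{\it class A} if it is vicious and its Abelian cover is globally hyperbolic. Flat Lorentzian tori
are the basic examples, and the class is the setting of Lorentzian Aubry--Mather theory \cite{Su2}.

The main result of \cite{Su1}, stated below as theorem \ref{main}, gives three other descriptions
of class A among compact vicious spacetimes. The first says that long causal curves move through
homology at a definite rate. The second provides closed $1$-forms with spacelike kernel in an
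explicit open cone of cohomology classes. The third is the existence of a spatially closed
time-periodic (SCTP) covering in the sense of Galloway \cite{Ga}. From this theorem Suhr deduces
that the manifolds carrying class A metrics are the mapping tori, and that class A is a $C^0$-open
condition. Our aim is a simpler proof of the whole theorem. The coarse Lipschitz estimate for the
time separation, also contained in \cite{Su1}, is not discussed here.

Three implications require work, and each has a direct argument.

From global hyperbolicity to the time cone we pass by halving. The Borsuk--Ulam theorem lets us
halve the displacement of a causal curve, up to a bounded error, while keeping at least half of its
Riemannian length. We repeat this until the displacement is bounded. Global hyperbolicity then
bounds the length, and so the original length was at most linear in the displacement.

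From the time cone to closed forms we pass by minimizing an action over the timelike curves of a
slightly wider metric. The resulting function on $M$ may be discontinuous, but one convolution
turns it into the required correction of a given closed form.

From an SCTP covering back to the time cone we pass by counting how many lifts of a causal curve
cross a compact Cauchy hypersurface. Up to a bounded error this number is the integral of a closed
form on $M$.

Section \ref{notation} fixes notation and states the quoted results. Section \ref{earlier} reviews
the original proof and the sources of our ideas. The stable time cone and the theorem are presented
in section \ref{results}, and section \ref{proof} contains the proof.

\section{Notation and Geometric Background}\label{notation}

Throughout, $M$ is a connected closed smooth manifold. Coverings of $M$ carry the lifted
structures, which we denote by the same letters. The {\it Abelian cover} $\overline M$ is the
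covering with deck group $H_1(M,\Z)$. Closed $1$-forms on $M$ become exact on $\overline M$.

\subsection{Riemannian structures}

Fix a Riemannian metric $g_R$ on $M$, with norm $|\cdot|$. It is complete on every covering.
The {\it length} $L(\gamma)$ of a curve is always its $g_R$-length.

Choose closed $1$-forms $\omega_1,\dots,\omega_b$ whose classes form a basis of $H^1(M,\R)$, and
any norm $\|\cdot\|$ on $H_1(M,\R)$. The {\it displacement} $D(\gamma)\in H_1(M,\R)$ and the
{\it rotation vector} $\rho(\gamma)$ of a curve $\gamma$ are defined by
$$\langle[\omega_i],D(\gamma)\rangle=\int_\gamma\omega_i,\qquad
\rho(\gamma)=\frac{D(\gamma)}{L(\gamma)}.$$
Displacement is additive under concatenation, and $\|D(\gamma)\|\le C_0L(\gamma)$ for a constant
$C_0$. Every closed $1$-form $\omega$ is a combination of the $\omega_i$ plus an exact form. Hence
$\int_\gamma\omega-\langle[\omega],D(\gamma)\rangle$ is bounded independently of $\gamma$.

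Primitives of the $\omega_i$ define a map $P\colon\overline M\to H_1(M,\R)$ such that
$D(\gamma)=P(y)-P(x)$ whenever a lift of $\gamma$ runs from $x$ to $y$. This map is proper. Indeed
the deck group acts cocompactly on $\overline M$, and $P$ is equivariant for the homomorphism
$H_1(M,\Z)\to H_1(M,\R)$, which has finite kernel and discrete image.

\subsection{Lorentzian geometry}

Let $g$ be a time-oriented Lorentzian metric on $M$, of signature $(-,+,\dots,+)$. Causal and
timelike vectors are nonzero and {\it future pointing}. Timelike curves are piecewise smooth with
timelike one-sided tangents. Causal curves are locally Lipschitz and, when parameterized by
arclength, have causal tangent almost everywhere. A causal curve in a covering of $M$ is future
(past) inextendible exactly when it has infinite length towards the future (past)
\cite[Lemma 2.6]{Mi1}.

A spacetime is {\it vicious} if a timelike loop passes through each point. A {\it Cauchy
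hypersurface} is a set met exactly once by each inextendible timelike curve, and a spacetime
containing one is {\it globally hyperbolic}. For small $\delta>0$,
$$g_\delta:=g-\delta g_R$$
is a time-oriented Lorentzian metric for which all $g$-causal vectors are timelike.

We quote two standard facts about a covering $N$ of $M$.
\begin{itemize}
\item[(A)] {\it Limit curves} \cite[Theorem 3.1, Corollary 2.9]{Mi1}. Let $\delta_n\downarrow0$.
Let $\gamma_n$ be $g_{\delta_n}$-causal curves in $N$, parameterized by arclength, which start in a
compact set and satisfy $L(\gamma_n)\to\infty$. Then a subsequence converges locally uniformly to a
future inextendible $g$-causal curve.
\item[(B)] {\it Cauchy hypersurfaces} \cite[Chapter 14]{ON}, \cite[Section 8.3]{Wa}. If $S$ is a
Cauchy hypersurface of $N$, then $N$ is the disjoint union of $S$ and the open sets $I^-(S)$ and
$I^+(S)$. Each inextendible causal curve meets both $I^-(S)$ and $I^+(S)$. A causal curve that has
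entered $I^+(S)$ stays there, and dually for $I^-(S)$.
\end{itemize}
Fact (A) enters only through the next lemma.

\begin{lemma}\label{entry}
Let $N$ be a covering of $M$, let $K\subset N$ be compact and $U\subset N$ open. Assume that all
future inextendible causal curves starting in $K$ meet $U$. Then there are $\delta,\ell>0$ such that
all $g_\delta$-causal curves of length $\ell$ starting in $K$ meet $U$.
\end{lemma}

\begin{proof}
Otherwise, for each large $n$, some $g_{1/n}$-causal curve of length $n$ starts in $K$ and avoids
$U$. The limit curve given by (A) also starts in $K$ and avoids $U$, contrary to the assumption.
\end{proof}

\begin{corollary}\label{cross}
Let $N$ be a covering of $M$ with a Cauchy hypersurface $S$, and let $K\subset N$ be compact. There
is $\ell>0$ such that a causal curve of length at least $\ell$ ends in $I^+(S)$ if it starts in $K$,
and starts in $I^-(S)$ if it ends in $K$.
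\end{corollary}

\begin{proof}
By (B), lemma \ref{entry} applies to $U=I^+(S)$, and a causal curve meeting $U$ ends in $U$. For the
second claim reverse the time orientation.
\end{proof}

\section{Preceding Work}\label{earlier}

Theorem \ref{main} is due to Suhr \cite{Su1}, and we know of no other proof of it. It is a
Lorentzian relative of the criteria of Schwartzman \cite{Sc} and Fried \cite{Fr} for a flow to have
a cross section.

Suhr obtains closed forms from Sullivan's duality theorem for cone structures \cite{Sul}. To apply
it he identifies the stable time cone with the cone of classes of structure cycles. This involves
smoothing currents, approximating them by foliation cycles, and the Krein--Milman and ergodic
theorems. To exploit global hyperbolicity he first shows that causal futures in $\overline M$ lie at
bounded distance from the time cone, using Burago's theorem on the stable norm and an adaptation of
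its proof \cite{Bu}. He then shows that the cone contains no line, and finally that $0$ is not an
asymptotic rotation vector.

None of these intermediate results is needed below. We do retain the elementary parts of
\cite{Su1}, with proofs: lemmas \ref{join} and \ref{cone}, and the deduction of (i) and (iv) from
(iii).

Bisecting a curve by means of the Borsuk--Ulam theorem is the argument behind the Hobby--Rice
theorem and necklace splitting \cite{HR,AW}. Burago \cite{Bu} applied it to periodic metrics, and
Suhr \cite{Su1} to causal curves. Our change is to keep track of the length of the bisected curve,
which leads to the desired estimate at once.

Building time functions from an action for widened cones and then smoothing them is the weak KAM
approach of Fathi and Siconolfi \cite{FS}. Related action functions appear in \cite{Su2}. Smoothing
of time functions by convolution in charts is carried out in \cite{CGM,Mi2}, and a different method
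is given in \cite{BS}. We use none of these theorems. Instead we average over maps close to the
identity, in the manner of de Rham's regularization \cite{dR}. This requires neither continuity of
the function nor a partition of unity.

\section{Causal Structure of Class A Spacetimes}\label{results}

\begin{definition}[\cite{Su1}]
The compact spacetime $(M,g)$ is of class A if it is vicious and $\overline M$ is globally
hyperbolic.
\end{definition}

Viciousness allows causal curves to be joined at bounded cost.

\begin{lemma}\label{join}
If $(M,g)$ is vicious, there is $F<\infty$ such that for all $p,q\in M$ some timelike curve of length
at most $F$ runs from $p$ to $q$.
\end{lemma}

\begin{proof}
The open set $I^+(p)\cap I^-(p)$ contains $p$, and two such sets are equal or disjoint. As $M$ is
connected, $I^\pm(p)=M$ for all $p$. Fix $o\in M$. The endpoints of timelike curves from $o$ of length
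less than $n$ form an open set, since such a curve can be $C^1$-perturbed to end at any nearby point.
These sets increase to $M$, so by compactness one of them is $M$. The same holds for curves ending at
$o$. Now go from $p$ to $q$ through $o$.
\end{proof}

To {\it join} $k$ causal curves means to concatenate them with $k-1$ such connecting curves in
between. This adds at most $(k-1)F$ to the total length and changes the total displacement by at most
$(k-1)C_0F$.

\subsection{The stable time cone}

Let $\T^1\subset H_1(M,\R)$ be the set of limits of sequences $\rho(\gamma_n)$, where the $\gamma_n$
are causal curves with $L(\gamma_n)\to\infty$. One obtains the same set from piecewise smooth causal
curves, as in \cite{Su1}: a fine inscribed polygon of causal geodesics has the same displacement as
the given curve and nearly the same length. The {\it stable time cone} and its dual are
$$\T:=\{th\mid t\ge0,\ h\in\T^1\},\qquad
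\T^*:=\{\alpha\in H^1(M,\R)\mid \alpha\ge0\text{ on }\T\}.$$
The set $\T^1$ is nonempty and compact, being the intersection over $n$ of the closures of the
nonempty bounded sets $\{\rho(\gamma)\mid \gamma\text{ causal},\ L(\gamma)\ge n\}$. By definition,
every closed $1$-form $\omega$ satisfies
\begin{equation}\label{rate}
\liminf_{\gamma\text{ causal},\ L(\gamma)\to\infty}\ \frac1{L(\gamma)}\int_\gamma\omega
=\min_{h\in\T^1}\langle[\omega],h\rangle .
\end{equation}
A convex cone is called {\it compact} if some linear form $\alpha$ is positive on its nonzero
elements and its slice $\{\alpha=1\}$ is compact.

\begin{lemma}\label{cone}
Let $(M,g)$ be vicious and $0\notin\T^1$. Then $\T$ is a compact convex cone. The interior
$(\T^*)^\circ$ is nonempty and consists of the classes that are positive on $\T^1$.
\end{lemma}

\begin{proof}
Let $h=\lim\rho(\gamma_n)$ and $h'=\lim\rho(\eta_n)$ be points of $\T^1$, and let $0<\lambda<1$. Join
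$k_n$ copies of $\gamma_n$ and $l_n$ copies of $\eta_n$, where
$k_nL(\gamma_n)/(l_nL(\eta_n))\to\lambda/(1-\lambda)$. The connecting curves make up a fraction of the
length that tends to $0$, so the rotation vectors converge to $\lambda h+(1-\lambda)h'$. Thus $\T^1$
is convex, and so is $\T$.

Separating $0$ from $\T^1$ gives a class $\alpha$ positive on $\T^1$. The slice
$\T\cap\{\alpha=1\}=\{h/\alpha(h)\mid h\in\T^1\}$ is compact. Positivity on $\T^1$ is an open
condition, whereas a class vanishing at some $h\in\T^1$ is a limit of classes negative at $h$. This
identifies $(\T^*)^\circ$.
\end{proof}

The consequence of global hyperbolicity that we need is the following estimate. It is proved in
section \ref{halving}. In \cite{Su1} an estimate of this kind is a corollary of the theorem.

\begin{proposition}\label{linear}
If $(M,g)$ is of class A, there is $\Lambda<\infty$ such that every causal curve $\gamma$ satisfies
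$L(\gamma)\le\Lambda\,(1+2\|D(\gamma)\|)$.
\end{proposition}

\subsection{The structure theorem}

\begin{definition}[\cite{Ga}]\label{sctp}
A spacetime $M'$ is SCTP if it has the following properties.
\begin{itemize}
\item[(1)] It has a compact spacelike Cauchy hypersurface $\Sigma$.
\item[(2)] It has a discrete group of isometries $\{\psi_n\}_{n\in\Z}$ such that the sets
$\Sigma_n:=\psi_n(\Sigma)$ satisfy $\Sigma_n\subset I^-(\Sigma_{n+1})$, and the sets
$J^+(\Sigma_n)\cap J^-(\Sigma_{n+1})$ cover $M'$.
\item[(3)] Every $p\in\Sigma$ satisfies $\psi_n(p)\in I^+(p)$ for some $n>0$.
\end{itemize}
\end{definition}

\begin{theorem}[Suhr \cite{Su1}]\label{main}
For a compact vicious spacetime $(M,g)$ these four conditions are equivalent.
\begin{itemize}
\item[(i)] $(M,g)$ is of class A.
\item[(ii)] $0\notin\T^1$ (and hence $\T$ is a compact cone).
\item[(iii)] $(\T^*)^\circ\ne\emptyset$, and each $\alpha\in(\T^*)^\circ$ is represented by a smooth
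closed $1$-form that is positive on all causal vectors, and so has spacelike kernel at every point.
\item[(iv)] Some SCTP spacetime covers $(M,g)$.
\end{itemize}
The covering in (iv) can be chosen normal with deck group $\Z$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

We show that (ii) implies (iii), that (iii) implies (i) and (iv), and that each of (iv) and (i)
implies (ii). The statement in parentheses in (ii) is part of lemma \ref{cone}.

\subsection{$(ii)\Rightarrow(iii)\Rightarrow(i)$}

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii)]
By lemma \ref{cone}, $(\T^*)^\circ$ is nonempty. Let $\alpha\in(\T^*)^\circ$ and let $\omega\in\alpha$
be any smooth representative. By lemma \ref{cone} and \eqref{rate}, the integral of $\omega$ tends to
$+\infty$ along every future inextendible causal curve. We look for a smooth function $w$ such that
$\omega-dw$ is positive on causal vectors.

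\smallskip
{\it Step 1: an action that is bounded below.}
Let $\tau$ be a primitive of $\omega$ on $\overline M$, and let $K\subset\overline M$ be a compact set
projecting onto $M$. Lemma \ref{entry} applies to $U=\{\tau>1+\max_K\tau\}$. It gives $\delta,\ell>0$
such that every $g_\delta$-causal curve in $M$ of length $\ell$ has an initial arc on which
$\int\omega\ge1$. Put
$$A(\gamma):=\int_\gamma\omega-\frac{L(\gamma)}{\ell}.$$
Such an initial arc has $A\ge0$ and length at least $1/\max|\omega|$. Removing finitely many of these
arcs in turn from a compact $g_\delta$-causal curve $\gamma$ leaves an arc shorter than $\ell$.
Therefore $A(\gamma)\ge-1-\ell\max|\omega|$.

\smallskip
{\it Step 2: minimizing.}
For $x\in M$ define
$$u(x):=\inf\{A(\gamma)\mid\gamma\text{ is a $g_\delta$-timelike curve ending at }x\}.$$
The function $u$ is bounded below by step 1, and $u\le0$ because the curves may be arbitrarily short.
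Concatenation shows that
\begin{equation}\label{sub}
u(y)-u(x)\le A(\gamma)\quad\text{for every $g_\delta$-timelike curve $\gamma$ from $x$ to $y$.}
\end{equation}
Embed $M$ in some $\R^m$ and let $r$ be a smooth retraction of a tubular neighborhood onto $M$. For
small $s\in\R^m$ define $\phi_s\colon M\to M$ by $\phi_s(x):=r(x+s)$. These maps converge to the
identity in $C^1$ as $s\to0$. If $\gamma$ is $g_\delta$-timelike and ends at $x$, then for $y\in M$
near $x$ the curve $\phi_{y-x}\circ\gamma$ is $g_\delta$-timelike and ends at $y$. Its action tends to
$A(\gamma)$ as $y\to x$. Hence $u$ is upper semicontinuous, and in particular Borel.

\smallskip
{\it Step 3: averaging.}
The unit $g$-causal vectors form a compact set of $g_\delta$-timelike vectors. So there is $\e>0$ such
that for $|s|\le\e$ and every $g$-causal $v$, the vector $d\phi_s(v)$ is $g_\delta$-timelike and
$$\omega(d\phi_s(v))-\frac{|d\phi_s(v)|}{\ell}\le\omega(v)-\frac{|v|}{2\ell}.$$
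Let $\gamma$ be a $g$-causal geodesic segment from $x$ to $y$. Applying \eqref{sub} to
$\phi_s\circ\gamma$ gives
\begin{equation}\label{shift}
u(\phi_s(y))-u(\phi_s(x))\le\int_\gamma\omega-\frac{L(\gamma)}{2\ell}\qquad(|s|\le\e).
\end{equation}
Choose a smooth probability density $\kappa$ on $\R^m$ with support in $\{|s|<\e\}$ and set
$$w(x):=\int u(\phi_s(x))\,\kappa(s)\,ds=\int u(r(z))\,\kappa(z-x)\,dz .$$
The second expression shows that $w$ is smooth. Averaging \eqref{shift} over $s$ yields
$w(y)-w(x)\le\int_\gamma\omega-L(\gamma)/(2\ell)$. Differentiating this at the initial point of the
geodesic with a given causal initial vector $v$, we obtain
$$(\omega-dw)(v)\ge\frac{|v|}{2\ell}>0 .$$
Thus $\omega-dw\in\alpha$ is the required form.
\end{proof}

\begin{proof}[Proof of (iii) $\Rightarrow$ (i)]
Let $\omega$ be a form as in (iii). By compactness there is $c>0$ with $\omega(v)\ge c|v|$ for all
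causal $v$. Consider any covering on which $\omega$ has a primitive $\tau$. An inextendible causal
curve has infinite length in both directions, so $\tau$ increases strictly from $-\infty$ to $+\infty$
along it. Hence the level sets of $\tau$ are spacelike Cauchy hypersurfaces. This applies in
particular to $\overline M$.
\end{proof}

\subsection{$(iii)\Rightarrow(iv)$, $(iv)\Rightarrow(ii)$}

\begin{proof}[Proof of (iii) $\Rightarrow$ (iv)]
Choose a rational class in the open set $(\T^*)^\circ$ and a representative $\omega$ as in (iii). The
periods of $\omega$ form a cyclic group, which is nontrivial because timelike loops have positive
period. Rescale $\omega$ so that this group is $\Z$. Let $M'$ be the covering associated with the
kernel of the period map $\pi_1(M)\to\Z$. On $M'$ we have $\omega=d\tau$, and the deck group is
generated by an isometry $\psi$ with $\tau\circ\psi=\tau+1$.

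By the preceding proof $\Sigma:=\tau^{-1}(0)$ is a spacelike Cauchy hypersurface. It is compact, since
it projects homeomorphically onto a fibre of the map $M\to\R/\Z$ induced by $\tau$. Put
$\psi_n:=\psi^n$, so that $\Sigma_n=\tau^{-1}(n)$. Each point of $M'$ lies on a timelike curve along
which $\tau$ increases through all real values, and this gives property (2) of definition \ref{sctp}.
For $p\in\Sigma$, a timelike loop at the projection of $p$ has some period $n>0$. It lifts to a
timelike curve from $p$ to $\psi_n(p)$, and this gives property (3).
\end{proof}

\begin{proof}[Proof of (iv) $\Rightarrow$ (ii)]
Let $\pi\colon M'\to M$ be a covering with a compact Cauchy hypersurface $\Sigma$. The indicator
function $\chi$ of $I^+(\Sigma)$ is locally constant off $\Sigma$. Take a smooth compactly supported
function $\zeta$ equal to $1$ near $\Sigma$. Then $f:=(1-\zeta)\chi$ is smooth, and both $df$ and
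$f-\chi$ vanish outside $\supp\zeta$. We sum them over the fibres, identifying tangent spaces by
$d\pi$:
$$\omega_x:=\sum_{\pi(x')=x}df_{x'},\qquad e(x):=\sum_{\pi(x')=x}(f-\chi)(x').$$
Over a small ball in $M$ only finitely many sheets meet the compact set $\supp\zeta$. Hence $\omega$ is
a smooth closed $1$-form on $M$, and $e$ is bounded.

For a causal curve $\gamma$ in $M$ from $x$ to $y$, let $n(\gamma)$ be the number of its lifts that
start outside $I^+(\Sigma)$ and end inside. No lift leaves $I^+(\Sigma)$, and only finitely many meet
$\supp\zeta$. Integrating $df$ along each lift and summing therefore gives
\begin{equation}\label{count}
\int_\gamma\omega=n(\gamma)+e(y)-e(x).
\end{equation}
In particular the nonnegative quantity $n$ is additive under concatenation.

Choose a compact set $K\subset M'$ projecting onto $M$, and take $\ell$ from corollary \ref{cross}. A
causal curve of length $2\ell$ has a lift with midpoint in $K$. That lift runs from $I^-(\Sigma)$ to
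$I^+(\Sigma)$, so the curve has $n\ge1$. It follows that $n(\gamma)\ge L(\gamma)/(2\ell)-1$ for every
causal curve. By \eqref{count} and \eqref{rate}, $[\omega]\ge1/(2\ell)$ on $\T^1$. Hence $0\notin\T^1$.
\end{proof}

\begin{remark}
This argument uses only the compactness of $\Sigma$. The covering need not be normal, and the
$\psi_n$ need not be related to it. The argument in the arXiv version of \cite{Su1} takes some
$\psi_m$ with $m>0$ to be a deck transformation. That is not automatic: the flat cylinder
$\R\times\R/\Z$ covers the torus $\R^2/\Z^2$ and is SCTP for the time translations by $n\sqrt2$.
\end{remark}

\subsection{$(i)\Rightarrow(ii)$}\label{halving}

We use the Borsuk--Ulam theorem in the form that every continuous odd map $S^b\to\R^b$ has a zero.

\begin{lemma}\label{half}
Let $(M,g)$ be vicious and put $C:=bC_0F$. For every causal curve $\gamma$ there is a causal curve
$\gamma'$ with
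$$L(\gamma')\ge\tfrac12L(\gamma)\qquad\text{and}\qquad
\|D(\gamma')\|\le\tfrac12\|D(\gamma)\|+C .$$
\end{lemma}

\begin{proof}
Parameterize $\gamma$ on $[0,1]$. Given $x=(x_0,\dots,x_b)\in S^b$, cut $[0,1]$ into consecutive
intervals $I_0,\dots,I_b$ of lengths $x_0^2,\dots,x_b^2$, and put
$$\Phi(x):=\sum_{j=0}^b\sgn(x_j)\,D(\gamma|_{I_j})\in H_1(M,\R)\cong\R^b .$$
The map $\Phi$ is odd. It is continuous because the $j$-th term tends to $0$ with $x_j$. At a zero of
$\Phi$, the arcs with $x_j>0$ and the arcs with $x_j<0$ form two families, each of total displacement
$\frac12D(\gamma)$. One family has total length at least $\frac12L(\gamma)$. Join its at most $b+1$
arcs to obtain $\gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
First consider causal curves with $\|D\|\le2C+1$. Since $M$ is compact and $P$ is proper, there is a
compact set $K\subset\overline M$ such that each of them has a lift with both endpoints in $K$. Let $S$
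be a Cauchy hypersurface of $\overline M$, take $\ell$ from corollary \ref{cross}, and put
$\Lambda:=2\ell$. If one of these lifts had length at least $\Lambda$, its midpoint would lie in
$I^+(S)\cap I^-(S)=\emptyset$. So all these curves are shorter than $\Lambda$.

Now let $\gamma$ be any causal curve, and let $n\ge0$ be the least integer with
$2^n\ge\|D(\gamma)\|$. Applying lemma \ref{half} $n$ times produces a causal curve $\gamma_n$ with
$$L(\gamma_n)\ge2^{-n}L(\gamma),\qquad\|D(\gamma_n)\|\le2^{-n}\|D(\gamma)\|+2C\le2C+1 .$$
Therefore $L(\gamma)\le2^n\Lambda\le\Lambda\,(1+2\|D(\gamma)\|)$.
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii)]
Divide the inequality of proposition \ref{linear} by $L(\gamma)$ and let $L(\gamma)\to\infty$. This
gives $\|h\|\ge1/(2\Lambda)$ for all $h\in\T^1$, and completes the proof of theorem \ref{main}.
\end{proof}

\end{document}
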